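# Anomalous Hall effect of a spin-orbit-coupled Bose gas at arbitrary lattice depth, Raman coupling and interaction strength

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyze the intrinsic anomalous Hall effect of the two-dimensional Raman-lattice Bose gas, so far established numerically for selected parameters. For every lattice depth, nonzero Raman coupling and repulsion strength, we prove that the periodic Gross-Pitaevskii ground states at small interaction anisotropy are exactly two chiral condensates. Their dc Hall conductivity is the density times the Berry curvature of the interacting Bloch wave, and it is nonzero outside a parameter set of measure zero. The in-plane magnetization phase, by contrast, has no Hall effect at any frequency: the ac signal reported there is a linear birefringence. For shallow lattices we obtain the ac Hall conductivity in closed form at arbitrary interaction strength. Its dc value can change sign within the chiral phase. Beyond Bogoliubov theory, we derive an exact sum rule and prove that a finite interacting gas at weak Raman coupling has both a Hall-active and a Hall-inactive ground-state regime.

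## I. Introduction

The anomalous Hall effect (AHE) links transport to the geometry of Bloch states [1,2]. For electrons, the relevant states are usually those of a given band structure. In a Bose condensate, interactions select and deform the occupied state, so they decide both whether the effect exists and how large it is.

Huang, Xu and Wu predicted an intrinsic AHE in a $p$-orbital chiral superfluid [3]. Chen, Huang and Wu [4] then studied the spin-orbit-coupled (SOC) gas realized in an optical Raman lattice [5]; the phases of a related lattice had been computed by Pan *et al.* [6]. Combining symmetry analysis with numerical Gross-Pitaevskii (GP) and Bogoliubov solutions, Ref. [4] found a finite dc Hall conductivity for perpendicular magnetization and none for in-plane magnetization. It reported ac Hall responses in both phases, attributed the dc effect to chirality, and related it to the Berry curvature in the noninteracting limit. Later work treated the spin Hall effect in this lattice [7] and the quantum geometry of Bogoliubov quasiparticles [8]. To our knowledge, the ground states and the AHE of this model have not been established analytically for general parameters, or beyond Bogoliubov theory.

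We obtain four results without truncating the bands.

1. At any lattice depth, nonzero Raman coupling and repulsion, the periodic ground states at small anisotropy are a chiral pair. Their dc Hall conductivity is nonzero for almost all parameters.
2. The in-plane phase has a symmetric conductivity tensor at all frequencies. This corrects the interpretation of its ac response in Ref. [4].
3. A closed formula for shallow lattices shows that interactions can reverse the dc Hall conductivity at fixed chirality. Chirality therefore does not imply a dc AHE.
4. An exact sum rule gives a static criterion for an ac AHE. Both regimes occur in the exact ground state of a finite gas.

Section II defines the model and Sec. III determines its ground states. Sections IV and V treat the ac and dc responses. Section VI discusses measurements, and Sec. VII states what remains open.

## II. Bose gas in a Raman lattice

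### A. Hamiltonian

We set $\hbar=k_L=E_r=1$, so that the atomic mass is $1/2$. Up to a constant, the single-particle Hamiltonian of Ref. [4] is

$$
h_0=-\nabla^2+V_0C+M_0(b_x\sigma_x+b_y\sigma_y),\tag{1}
$$

$$
C=\cos^2x+\cos^2y-1,\qquad b_x=\sin x\cos y,\qquad b_y=\cos x\sin y .
$$

As in Ref. [4], we consider condensates at zero crystal momentum. "Periodic" thus means invariant under translation by $(\pi,\pm\pi)$, and $\int$ denotes the cell average. At density $\rho$, the GP energy per atom is

$$
E[\psi]=\int\Big[\psi^\dagger h_0\psi+\frac g2|\psi|^4+\frac d2(\psi^\dagger\sigma_z\psi)^2\Big],\qquad \int|\psi|^2=1,\tag{2}
$$

where $g=\rho(g_{\uparrow\uparrow}+g_{\uparrow\downarrow})/2$ and $d=\rho(g_{\uparrow\uparrow}-g_{\uparrow\downarrow})/2$.

A contact potential needs regularization in two dimensions. For many-body statements we therefore use

$$
H=\sum_i h_0^{(i)}+\sum_{i<j}\big[w(\mathbf r_i-\mathbf r_j)+w_z(\mathbf r_i-\mathbf r_j)\sigma_z^{(i)}\sigma_z^{(j)}\big]\tag{3}
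$$

on a square torus of area $\mathcal A$ whose side is a multiple of $2\pi$. The potentials $w,w_z$ are smooth and have the symmetry of the square.

### B. Symmetry

Let $\sigma_{1,2}=(\sigma_x\pm\sigma_y)/\sqrt2$. The model has the symmetries

$$
\begin{aligned}
\Lambda\psi&=\sigma_z\psi(x+\pi,y),& R\psi&=\mathrm{diag}(1,i)\,\psi(y,-x),\\
S\psi&=\sigma_1\psi(y,x),& \Theta\psi&=\sigma_x\psi^*(x,y).
\end{aligned}\tag{4}
$$

On periodic spinors, $\Lambda^2=S^2=\Theta^2=R^4=1$. Moreover, $\Lambda$ commutes with $R$ and anticommutes with $S$ and $\Theta$.

The operation $\Theta$ is the effective time reversal familiar from coplanar magnets [9]. Up to a phase, it is the product of $R^2$ and the pseudo-$\mathcal{PT}$ operation of Ref. [4]. It acts locally, so it survives any spin-independent trap or disorder.

## III. Magnetic phases: perpendicular and in-plane ground states

We use the real inner product $(\xi,\xi')=\mathrm{Re}\int\xi^\dagger\xi'$. At a GP solution $\Phi$ with chemical potential $\mu$, the Hessian is the real-linear operator

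$$
\begin{aligned}
\mathcal L\xi={}&\big[h_0+g|\Phi|^2+d(\Phi^\dagger\sigma_z\Phi)\sigma_z-\mu\big]\xi\\
&+2g\Phi\,\mathrm{Re}(\Phi^\dagger\xi)+2d\,\sigma_z\Phi\,\mathrm{Re}(\Phi^\dagger\sigma_z\xi).
\end{aligned}\tag{5}
$$

Call a minimum nondegenerate if $\mathcal L$ is positive definite on the spinors with $\int\Phi^\dagger\xi=0$.

Two standard facts will be used. First, by the implicit function theorem, a nondegenerate minimum continues analytically in the parameters, uniquely up to phase. Second, when parameters converge, minimizers have a subsequence converging to a minimizer of the limiting problem. This follows from Sobolev compactness and elliptic regularity. Hence, if all minimizers are nondegenerate, their continuations are the only candidates for minimizers at nearby parameters.

### A. The lowest level is always a doublet

Replace $V_0C$ in Eq. (1) by any bounded potential $V$ invariant under the spatial operations in Eq. (4). We show that *the lowest periodic level is exactly twofold degenerate*. This is immediate for $M_0=0$, so let $M_0\ne0$.

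The coordinates $u=x+y$ and $v=x-y$ each have period $2\pi$, and

$$
b_x\sigma_x+b_y\sigma_y=(\sigma_1\sin u+\sigma_2\sin v)/\sqrt2 .
$$

The sectors $S=\pm1$ have identical spectra because $\Lambda$ exchanges them. In the sector $S=1$, write $\psi=\psi_+e_++\psi_-e_-$, where $\sigma_1e_\pm=\pm e_\pm$. Choose the phases so that $M_0\sigma_2e_\pm=-|M_0|e_\mp$.

Then $\psi_+$ is even in $v$ and $\psi_-$ is odd. The problem reduces to the cylinder $0<v<\pi$, with Neumann conditions for $\psi_+$ and Dirichlet conditions for $\psi_-$. The only term in the energy that couples them is

$$
-\sqrt2\,|M_0|\sin v\;\mathrm{Re}(\psi_+^*\psi_-).\tag{6}
$$

Its coefficient is negative throughout the cylinder, so the Perron-Frobenius argument applies [10]. Taking the moduli of both components cannot raise the energy. The moduli of a ground state therefore solve the eigenvalue equation, and the maximum principle makes both strictly positive in the interior. Equality of the energies then forces the original components to share one constant phase. Two such states cannot be orthogonal, so each sector has exactly one ground state.

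### B. Perpendicular magnetization phase

*For all $V_0$, $M_0\ne0$ and $g>0$, there is $d_*>0$ such that for $|d|<d_*$ the functional (2) has exactly two periodic minimizers up to phase. They are exchanged by $\Theta$ and are eigenstates of $\Lambda$ and $R$.*

First let $d=0$. Following the density-matrix method for rotating gases [11], minimize

$$
\mathrm{Tr}\,h_0\gamma+\frac g2\int n_\gamma^2
$$

over one-body operators $\gamma\ge0$ of unit trace, where $n_\gamma$ is the density. A minimizer exists because bounded kinetic energy gives trace-norm compactness. Strict convexity in $n_\gamma$ makes its density $n_*$ unique, and hence symmetric.

Varying $\gamma$ toward an arbitrary pure state shows that it is supported on the lowest level $\mu$ of $h_*=h_0+gn_*$. Elliptic regularity makes $n_*$ smooth. By Sec. III A, this level is spanned by a state $\Phi$ with $\Lambda\Phi=\Phi$ and its partner $\Phi'=\Theta\Phi$.

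Averaging $\gamma$ over the group generated by $\Lambda$ and $S$ gives half the projector onto the doublet. Thus $n_*=(|\Phi|^2+|\Phi'|^2)/2=|\Phi|^2$. Consequently, for every normalized $\psi$,

$$
E[\psi]-E[\Phi]=\int\psi^\dagger(h_*-\mu)\psi+\frac g2\int\big(|\psi|^2-|\Phi|^2\big)^2\ge0 .\tag{7}
$$

To find the equality cases, consider

$$
F=\Phi^\dagger\Phi'=2\Phi_\uparrow^*\Phi_\downarrow^* .
$$

If $F$ vanished identically, one component would vanish on an open set where the other does not. Its eigenvalue equation would force $b_x=b_y=0$ on that set, which is false. Hence $F\not\equiv0$.

Since $R$ commutes with $\Lambda$, we have $R\Phi=r\Phi$ with $r^4=1$. It follows that $F(y,-x)=\pm iF(x,y)$. The functions $|\Phi|^2,F,F^*$ thus have distinct rotation eigenvalues and are linearly independent.

Equality in Eq. (7) requires $\psi=c_1\Phi+c_2\Phi'$ with $\mathrm{Re}(c_1^*c_2F)=0$. Therefore $c_1c_2=0$. The same linear independence shows that

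$$
(\xi,\mathcal L\xi)=\int\xi^\dagger(h_*-\mu)\xi+2g\int(\mathrm{Re}\,\Phi^\dagger\xi)^2
$$

vanishes only for $\xi\in i\mathbb R\Phi$. Both minima are nondegenerate, and continuation in $d$ completes the proof.

Within the sector $\Lambda=1$, the minimum at $d=0$ remains unique and nondegenerate even when $M_0=0$ or $g=0$. Hence *$\Phi$ forms a single analytic branch over all real $V_0,M_0$ and all $g\ge0$*. By continuity from $M_0=0$, it has $r=1$. Its total in-plane magnetization vanishes by $\Lambda$ symmetry. Its perpendicular magnetization is analytic and equals one at $M_0=0$, so it is nonzero almost everywhere.

### C. In-plane magnetization phase

*For all $V_0$, $g>0$ and $d>0$, every periodic minimizer at sufficiently small $|M_0|$ is $\Theta$ invariant up to phase.*

At $M_0=0$, Eq. (7) and the nonnegative $d$ term show that the minimizers are $\phi(\mathbf r)\zeta$. Here $\phi>0$ is the scalar GP ground state and $\zeta$ is a constant in-plane spinor, which can be chosen $\Theta$ invariant.

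For small $M_0$, write a minimizer as $\psi=a+ic$, with $\Theta a=a$ and $\Theta c=c$. Choose its phase so that $(a,c)=0$ and $\|c\|\le\|a\|$. Pairing the GP equation with $ic$ gives

$$
\int c^\dagger(h_0+g|\psi|^2-\mu)c+2d\int|a^\dagger\sigma_zc|^2=0 .\tag{8}
$$

Regard the left side as a quadratic form on $\Theta$-invariant spinors orthogonal to $a$. At $M_0=0$, its first term vanishes only along $i\sigma_z\phi\zeta$, where its second term is positive. The form is therefore positive definite, and it remains so for small $M_0$. Thus $c=0$.

Combining this with Sec. III B proves that, at any $V_0$ and $g>0$, varying $M_0$ changes the ground-state symmetry whenever $d>0$ is small enough.

For weak interactions both phases can be located at any $M_0\ne0$. Scale $g$ and $d$ to zero at fixed ratio, and evaluate $\Phi$ and $F$ at $g=d=0$. Minimizing over the complement of the doublet leaves an analytic energy on its Bloch sphere. Since $\Phi^\dagger\sigma_z\Phi'=0$, this energy is

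$$
\text{const}+\frac g4(1-n_z^2)\int|F|^2+\frac d2n_z^2\int(\Phi^\dagger\sigma_z\Phi)^2+O(g^2),\tag{9}
$$

where $n_z=|c_1|^2-|c_2|^2$. The exact reduced energy is even in $n_z$ by $\Theta$ symmetry and stationary at the poles by $\Lambda$ symmetry. For small $g$, its minima therefore lie exactly at the poles if

$$
2d\int(\Phi^\dagger\sigma_z\Phi)^2<g\int|F|^2 ,\tag{10}
$$

and exactly on the $\Theta$-invariant equator if the opposite strict inequality holds.

## IV. Finite-frequency response

### A. Hall conductivity and birefringence

A uniform force $\mathbf f=\dot{\mathbf k}$ enters through $\mathbf p\to\mathbf p+\mathbf k(t)$. With $\mathbf J=2\sum_i\mathbf p_i$, the Kubo formula for $j_i=\sigma_{ij}f_j$ reads

$$
\sigma_{ij}(\omega)=\frac{2i\rho}{\omega}\delta_{ij}+\frac1{\mathcal A\omega}\int_0^\infty dt\,e^{i\omega t}c_{ij}(t),\qquad c_{ij}(t)=\langle[J_i(t),J_j]\rangle .\tag{11}
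$$

We separate

$$
\sigma_H=\tfrac12(\sigma_{yx}-\sigma_{xy}),\qquad \sigma_S=\tfrac12(\sigma_{yx}+\sigma_{xy}).\tag{12}
$$

The Hall conductivity $\sigma_H$ is independent of the orientation of the axes. The symmetric part $\sigma_S$ describes linear birefringence and dichroism. The quantity called the Hall conductivity in Ref. [4] is $-\sigma_{xy}=\sigma_H-\sigma_S$.

The Bogoliubov response is that of the linearized GP equation, $i\dot\xi=\mathcal L\xi+k_jv_j\Phi$, where $v_j=-2i\partial_j$. A drive proportional to $e^{st}$, with $s>0$, gives

$$
\sigma_{ij}(is)=\frac{2\rho}{s}\big[\delta_{ij}-K_{ij}(s)\big],\qquad
K_{ij}(s)=\big(v_i\Phi,(\mathcal L-is)^{-1}v_j\Phi\big).\tag{13}
$$

Other frequencies follow by analytic continuation.

The inverse exists at any minimizer for real $s\neq0$. Indeed, suppose $\mathcal L\xi=is\xi$. Pairing with $i\Phi$ and with $\xi$ gives $(\Phi,\xi)=(\xi,\mathcal L\xi)=0$. Nonnegativity of the constrained Hessian implies $\mathcal L\xi\in\mathbb R\Phi$. Then $\xi\in i\mathbb R\Phi\subset\ker\mathcal L$, so $\xi=0$. The Fredholm alternative gives invertibility.

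### B. In-plane phase: no Hall effect

If $\Theta\Phi=\Phi$, then $\Theta$ commutes with $\mathcal L$ and reverses both $i$ and $v_j\Phi$. Hence $K_{ij}(s)=K_{ij}(-s)$. Transposition in the real inner product gives $K_{ij}(s)=K_{ji}(-s)$. Therefore

$$
\sigma_H(\omega)=0\quad\text{for all }\omega .\tag{14}
$$

This is Onsager reciprocity [12], and it also holds beyond Bogoliubov theory. In any $\Theta$-invariant stationary state of Eq. (3),

$$
c_{xy}(t)=c_{xy}(-t)^*=-c_{xy}(-t)=c_{yx}(t).
$$

Reference [4] used a mirror symmetry of its numerical in-plane state to show that the products of current matrix elements are real. That observation is equivalent to Eq. (14) for that state. The remaining response, interpreted there as an ac AHE, is entirely $\sigma_S$.

### C. Perpendicular phase: an exact sum rule

The usual high-frequency Hall term is proportional to $\langle[J_x,J_y]\rangle/\omega^2$ [3,13]. It vanishes here, as in other continuum systems without a magnetic field [14]. The next term has a simple form.

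Pair interactions conserve total momentum, so $\dot{\mathbf J}=-2\sum_i\nabla U(\mathbf r_i)$, where $U=h_0+\nabla^2$. Furthermore,

$$
\partial_xb_x\,\partial_yb_y-\partial_xb_y\,\partial_yb_x=\cos^2x\cos^2y-\sin^2x\sin^2y=C .
$$

Thus $[\partial_xU,\partial_yU]=2iM_0^2C\sigma_z$. In any stationary state,

$$
\ddot c_{xy}(0)=-\langle[\dot J_x,\dot J_y]\rangle=-8iNM_0^2\langle C\sigma_z\rangle ,
$$

where one-body averages are taken per atom. Stationarity also makes $c_{xy}-c_{yx}$ even in time. Integration by parts in Eq. (11) yields, at large imaginary frequency,

$$
\sigma_H(\omega)=\frac{8\rho M_0^2}{\omega^4}\langle C\sigma_z\rangle+O(\omega^{-6}).\tag{15}
$$

Equivalently,

$$
\int_0^\infty d\omega\,\omega^3\,\mathrm{Im}\,\sigma_H(\omega)=-4\pi\rho M_0^2\langle C\sigma_z\rangle .\tag{16}
$$

These identities hold at any interaction strength and temperature and do not assume condensation.

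Since $|C|\le1$, we have $|\langle C\sigma_z\rangle|\ge|\langle C\rangle|+|\langle\sigma_z\rangle|-1$. For $M_0\ne0$, *an ac AHE is therefore guaranteed whenever*

$$
|\langle C\rangle|+|\langle\sigma_z\rangle|>1 .\tag{17}
$$

## V. dc Hall conductivity

### A. Berry curvature of the interacting condensate

In the perpendicular phase, $v_j\Phi$ lies in the subspace $\Lambda=1$, $R^2=-1$. This subspace is orthogonal to $\Phi$ and invariant under $\mathcal L$, which is positive definite on it.

Let $u_{\mathbf k}$ be the normalized periodic GP solution that continues $\Phi$ under $\mathbf p\to\mathbf p+\mathbf k$. Its chemical potential is even in $\mathbf k$. In a suitable gauge, differentiation of the GP equation gives

$$
\xi_j\equiv\partial_{k_j}u_{\mathbf k}|_{0}=-\mathcal L^{-1}v_j\Phi .
$$

The term of $K_{ij}(s)$ linear in $s$ is then $s(\xi_i,i\xi_j)$. Equation (13) gives

$$
\sigma_H(0)=\rho\,\Omega,\qquad
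\Omega=-2\,\mathrm{Im}\int\partial_{k_x}u_{\mathbf k}^\dagger\,\partial_{k_y}u_{\mathbf k}\Big|_{\mathbf k=0}.\tag{18}
$$

This is the usual adiabatic-response argument [2], applied to a nonlinear Bloch wave. Reference [3] expressed the dc response as a sum over Bogoliubov modes and noted that the sum is not the curvature of a Bogoliubov band. Equation (18) identifies its geometric meaning.

Together with Sec. III B, it shows that *at $d=0$, $\sigma_H(0)$ is real analytic for all $V_0,M_0$ and $g\ge0$*. A single nonzero Taylor coefficient will therefore have global consequences.

### B. Closed form for shallow lattices

Consider the $\Lambda=1$ branch that continues the uniform spin-up state, for $g+d\ge0$ and $d<1$. Define

$$
\Delta=2-2d,\qquad \varepsilon^2=8(2+g+d).
$$

Here $\Delta$ is the magnon energy at wave vector $(1,1)$, and $\varepsilon$ is the phonon energy at $(2,0)$. We show that

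$$
\sigma_H(\omega)=\frac{16\rho M_0^2V_0}{\Delta\varepsilon^2}
\left[\frac{2(4-\Delta)}{(\Delta^2-\omega^2)^2}-\frac{8-\Delta}{(\Delta^2-\omega^2)(\varepsilon^2-\omega^2)}+O(M_0^2+V_0^2)\right]\tag{19}
$$

at zero frequency and at any fixed frequency off the Bogoliubov spectrum of the uniform gas.

Symmetry fixes the form of the expansion. Conjugation by $\sigma_z$ reverses $M_0$, so $\sigma_H$ is even in $M_0$. It vanishes at $M_0=0$ by complex-conjugation symmetry. Translation by $(\pi/2,\pi/2)$, followed by complex conjugation and a spin rotation about $z$, reverses $V_0$ and preserves the branch. This map is antiunitary, so $\sigma_H$ is odd in $V_0$.

To compute the leading coefficient, use a circular drive. A Galilean transformation replaces it by a displacement of both lattices,

$$
\mathbf X=X_0(\cos\omega t,\sin\omega t),\qquad \dot{\mathbf X}=-2\mathbf k .
$$

The derivative of the GP action per atom with respect to $\mathbf k$ is $-\mathbf j/\rho$. At second order in the drive, the time-averaged Lagrangian is thus $-\mathbf k\cdot\mathbf j/(2\rho)$. Its part odd in $\omega$ is

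$$
L_{\rm odd}=\frac{\sigma_H}{2\rho}(\mathbf k\times\dot{\mathbf k})_z=\frac{\sigma_H\,\omega^3X_0^2}{8\rho}.\tag{20}
$$

Let $\sqrt n\,e^{i\theta}$ be the driven spin-up solution at $M_0=0$. Write $\psi_\downarrow=z\sqrt n\,e^{i\theta}$ and $\beta=b_x+ib_y$. By stationarity of the action and the scalar GP equation, the order-$M_0^2$ Lagrangian is the stationary value of

$$
\int n\Big[\mathrm{Re}(iz^*\dot z)-|\nabla z|^2+2dn|z|^2-2M_0\mathrm{Re}(\beta^*z)-2\nabla\theta\cdot\mathrm{Im}(z^*\nabla z)\Big].\tag{21}
$$

At $V_0=0$, we have $n=1$, $\nabla^2z=-2z$ and $i\dot z=\Delta z+M_0\beta$. The term linear in $V_0$ may be evaluated on this solution.

The $\nabla\theta$ term drops out because $\mathrm{Im}(z^*\nabla z)$ is divergence free. Also $\int\delta n|\nabla z|^2=0$, because $\nabla^2\delta n=-4\delta n$ and $|\nabla z|^2=2|z|^2+\frac12\nabla^2|z|^2$. What remains is

$$
\delta L=\int\delta n\,\big[(4-\Delta)|z|^2-M_0\mathrm{Re}(\beta^*z)\big].\tag{22}
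$$

The Fourier amplitudes of $\beta$ are $\hat q/(4i)$ at $\mathbf q=(\pm1,\pm1)$, where $\hat q=q_x+iq_y$. Those of $V_0C$ are $V_0/4$ at $(\pm2,0)$ and $(0,\pm2)$. For the time harmonic $e^{-il\omega t}$, the responses of $z$ to $M_0\beta$ and of $\delta n$ to $V_0C$ are, respectively,

$$
G_l=\frac1{l\omega-\Delta},\qquad D_l=\frac8{l^2\omega^2-\varepsilon^2}.
$$

Harmonics $l,l'$ of the two Raman factors therefore enter Eq. (22) through

$$
T_{l,l'}=D_{l'-l}\Big[(4-\Delta)G_lG_{l'}-\tfrac12(G_l+G_{l'})\Big].\tag{23}
$$

Momentum conservation selects the eight ordered pairs of perpendicular vectors $\mathbf q,\mathbf q'$, with lattice wave vector $\mathbf q'-\mathbf q$. For these pairs $\hat q\hat q'^*=2i\tau$, with $\tau=\pm1$, and the Raman amplitudes multiply to $i\tau/8$.

Each of the three plane waves carries a factor

$$
e^{-i\mathbf q\cdot\mathbf X}=1-\frac{iX_0}2\big(\hat qe^{-i\omega t}+\hat q^*e^{i\omega t}\big)-\frac{q^2X_0^2}4+\cdots ,
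$$

evaluated at its own wave vector and conjugated for $\mathbf q'$. The omitted terms do not contribute to the time average at order $X_0^2$. Only weights odd in $\tau$ survive the sum over pairs. They are $\pm i\tau X_0^2/2$ for $(l,l')=(\pm1,\pm1)$, and $\mp i\tau X_0^2/2$ for both $(\pm1,0)$ and $(0,\pm1)$. Hence

$$
L_{\rm odd}=\frac{M_0^2V_0X_0^2}{8}\big[2(T_{1,0}-T_{-1,0})-(T_{1,1}-T_{-1,-1})\big].\tag{24}
$$

With $P=\Delta^2-\omega^2$, Eq. (23) gives

$$
T_{1,0}-T_{-1,0}=\frac{(8-\Delta)\omega D_1}{\Delta P},\qquad
T_{1,1}-T_{-1,-1}=\omega D_0\Big[\frac{4\Delta(4-\Delta)}{P^2}+\frac2P\Big].
$$

The terms linear in $\omega$ cancel in Eq. (24). Comparison with Eq. (20) proves Eq. (19).

As a check, the high-frequency tail of Eq. (19) is $-16\rho M_0^2V_0/(\varepsilon^2\omega^4)$. To this order $\langle C\sigma_z\rangle=D_0V_0/4=-2V_0/\varepsilon^2$, so the tail agrees with the independently derived Eq. (15).

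### C. Generic dc effect and its sign reversal

For $d=0$, Eq. (19) becomes

$$
\sigma_H(0)=\rho M_0^2V_0\left[\frac{5+4g}{16(2+g)^2}+O(M_0^2+V_0^2)\right].\tag{25}
$$

The coefficient is positive for every $g\ge0$. A real-analytic function on a connected domain either vanishes identically or has a zero set of measure zero. Section V A therefore gives the main result:

*For every $g\ge0$ and $d=0$, the dc Hall conductivity of the chiral ground state is nonzero on an open set of full measure in the entire $(V_0,M_0)$ plane.*

This includes arbitrarily deep lattices and strong Raman couplings. At each such point the effect persists for small $d$. For almost every $(V_0,M_0)$, it also holds at every ratio $d/g$ satisfying Eq. (10) once the interactions are weak enough, because $\Omega$ then approaches its nonzero value at $g=d=0$.

Chirality alone, however, does not exclude zeros. The sign of Eq. (19) at $\omega=0$ is controlled by

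$$
p(\Delta)=2(4-\Delta)\varepsilon^2-(8-\Delta)\Delta^2 .\tag{26}
$$

Fix $g_{\uparrow\uparrow}>0$, which fixes $\varepsilon^2>16$, and increase $g_{\uparrow\downarrow}$. Then $\Delta=2+\rho(g_{\uparrow\downarrow}-g_{\uparrow\uparrow})$ increases. We have $p(2)>0$, $p(4)<0$ and $p'<0$ on $[2,4]$. There is thus exactly one simple root $\Delta_*\in(2,4)$. For example, $\rho g_{\uparrow\uparrow}=13/16$ gives $\Delta_*=3$.

Near this root the branch is the ground state. Indeed, $d<0$, and the interaction energy density is

$$
\tfrac12(g+d)|\psi|^4+2|d||\psi_\uparrow\psi_\downarrow|^2 .
$$

At $V_0=M_0=0$, the only minimizers are therefore the two uniform polarized states, and both are nondegenerate. They continue to small $V_0,M_0$. The simple zero of the analytic function $\sigma_H(0)/(M_0^2V_0)$ continues as well.

Thus *interactions reverse the dc Hall conductivity without a phase transition*. Across the zero, the magnetization stays close to one and $\Phi_\downarrow\simeq-M_0\beta/\Delta$ keeps the same vortex lattice. Equation (19) remains nonzero as a function of frequency, so circular dichroism persists. Only its integral, which measures $\sigma_H(0)$ [15], cancels.

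This example has $g_{\uparrow\downarrow}>g_{\uparrow\uparrow}$, outside the range computed in Ref. [4]. It disproves the general implication from chirality to a dc AHE argued there. Hall sign reversals are also known for strongly correlated lattice bosons in a magnetic field [16]; the present one needs no field and occurs within Bogoliubov theory.

### D. Exact many-body ground states

Return to Eq. (3), with fixed $N\equiv2\pmod4$ and a fixed torus. Take $w=\lambda W$ and $w_z=\eta M_0^2W$, where $W\ge0$ is not identically zero. The strength $\lambda$ is arbitrary. We show that there is a real threshold $\eta_c(V_0,\lambda)$ such that, for sufficiently small $M_0\ne0$:

- *If $\eta>\eta_c$, the ground state is unique and $\sigma_H(\omega)\equiv0$.*
- *If $\eta<\eta_c$, the ground level is a chiral doublet. Each member has $\sigma_H(\omega)\not\equiv0$ for every $V_0\ne0$, and $\sigma_H(0)\ne0$ for almost all $(V_0,\lambda,\eta)$.*

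At $M_0=0$, the ground level consists of a unique positive spatial function $\Psi_0$ times the multiplet of total spin $N/2$ [17]. The Raman term vanishes at first order because $b_x,b_y$ are odd under $x\to x+\pi$.

The second-order effective Hamiltonian is at most quadratic in the total spin. Commutation with $R$ makes it diagonal in $S_z$, and $\Theta$ makes it even. Using $\sum_{i<j}\sigma_z^{(i)}\sigma_z^{(j)}=2S_z^2-N/2$, we can write it as

$$
H_{\rm eff}=\text{const}+2M_0^2\langle W\rangle_0(\eta-\eta_c)S_z^2 ,\tag{27}
$$

where $\langle W\rangle_0>0$ is the pair average in $\Psi_0$. This defines $\eta_c$.

For $\eta>\eta_c$, the ground state continues $S_z=0$. It is unique, hence $\Theta$ invariant, and Eq. (14) applies. For $\eta<\eta_c$, the lowest states continue $S_z=\pm N/2$. They have distinct $R$ eigenvalues, $1$ and $i^N=-1$, and $\Theta$ exchanges them. They are therefore exactly degenerate.

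In these states $\langle C\sigma_z\rangle\to\pm\langle C\rangle_0$ as $M_0\to0$. The scalar ground-state energy is even in $V_0$, by translation through $(\pi/2,\pi/2)$. It is strictly concave by second-order perturbation theory, since $\sum_iC(\mathbf r_i)\Psi_0$ is not proportional to $\Psi_0$. Its derivative $N\langle C\rangle_0$ is therefore nonzero for $V_0\ne0$. Equation (15) proves the ac statement.

For the dc statement, note that $H$ is invariant under the spatial inversion $\mathbf r\to(\pi,0)-\mathbf r$. All $N+1$ low states are even, while $\mathbf J$ is odd. Thus $\sigma_H(0)$ is the expectation of

$$
\frac i{\mathcal A}\big[J_x(H-E_0)^{-2}J_y-J_y(H-E_0)^{-2}J_x\big],\tag{28}
$$

where $E_0$ is the ground-state energy and the resolvent acts in the gapped odd sector.

Map the low subspace onto the unperturbed multiplet by Kato's analytic, symmetry-preserving transformation [18]. The resulting matrix of Eq. (28) vanishes at $M_0=0$, because the spatial problem is real. A term linear in $M_0$ would change $S_z$ by one and is forbidden by $R$. Consequently,

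$$
\sigma_H(0)=\pm M_0^2A(V_0,\lambda,\eta)+o(M_0^2),\tag{29}
$$

where $A$ is the $S_z=N/2$ diagonal entry of the second-order matrix.

The function $A$ is real analytic everywhere, since $\Psi_0$ is always an isolated, simple spatial ground state. At $\lambda=\eta=0$ it is the coefficient for independent atoms in $\Phi$. Equation (25) then gives $A=5\rho V_0/64+O(V_0^3)$. Hence $A$ is nonzero almost everywhere, which completes the proof.

## VI. Experimental consequences

The center-of-mass probe [4,19] should be applied with two perpendicular drives. With the transverse direction taken counterclockwise from the force, drives along $x$ and $y$ give $\sigma_H+\sigma_S$ and $\sigma_H-\sigma_S$. Their average isolates the Hall response and vanishes in the in-plane phase. For the diagonally magnetized states of Ref. [4], mirror symmetry makes the entire transverse signal vanish when the drive is along a diagonal.

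The criterion (17) requires only the magnetization and the density modulation. Equation (16) relates the third moment of the Hall absorption to $V_0\langle C\sigma_z\rangle$, the difference between the lattice energies of the two spin components. It has no adjustable interaction parameter and remains valid in a spin-independent trap, whose force drops out of the commutator.

## VII. Concluding remarks

Positivity on a reflection strip and convexity in the density determine the chiral condensates of the Raman lattice at arbitrary lattice depth, Raman coupling and repulsion. Analyticity then extends the explicit result (19) to a dc AHE for almost all parameters. The in-plane phase is reciprocal, and the chiral phase can reverse its dc response without changing its order.

These results have definite limits. The GP minimization is over periodic states, as in Ref. [4]. At $d=0$, Eq. (7) extends it to every supercell provided the lowest band of $h_*$ has its minimum at zero momentum, which we have not proved in general. We have not excluded exceptional zeros of $\sigma_H(0)$ for $d\ge0$, located the phase boundary at strong interactions, or determined the order of the transition. Finally, the range of $M_0$ in Sec. V D depends on the system size, so that section makes no claim about the thermodynamic limit. The reciprocity relation and the sum rule hold at every size.

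## References

[1] N. Nagaosa, J. Sinova, S. Onoda, A. H. MacDonald, and N. P. Ong, Rev. Mod. Phys. **82**, 1539 (2010).

[2] D. Xiao, M.-C. Chang, and Q. Niu, Rev. Mod. Phys. **82**, 1959 (2010).

[3] G.-H. Huang, Z.-F. Xu, and Z. Wu, Phys. Rev. Lett. **129**, 185301 (2022).

[4] C. Chen, G.-H. Huang, and Z. Wu, arXiv:2211.15511 (2022).

[5] W. Sun *et al.*, Phys. Rev. Lett. **121**, 150401 (2018).

[6] J.-S. Pan, W. Zhang, W. Yi, and G.-C. Guo, Phys. Rev. A **94**, 043619 (2016).

[7] *Unconventional spin Hall effect in PT symmetric spin-orbit coupled quantum gases*, arXiv:2501.08860 (2025).

[8] I. Tesfaye and A. Eckardt, arXiv:2406.12981 (2024).

[9] M.-T. Suzuki, T. Koretsune, M. Ochi, and R. Arita, Phys. Rev. B **95**, 094406 (2017).

[10] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Sec. XIII.12.

[11] R. Seiringer, Commun. Math. Phys. **229**, 491 (2002).

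[12] L. Onsager, Phys. Rev. **37**, 405 (1931).

[13] B. S. Shastry, B. I. Shraiman, and R. R. P. Singh, Phys. Rev. Lett. **70**, 2004 (1993).

[14] Y. Zhang and H. Huang, arXiv:2604.08043 (2026).

[15] D. T. Tran, A. Dauphin, A. G. Grushin, P. Zoller, and N. Goldman, Sci. Adv. **3**, e1701207 (2017).

[16] S. D. Huber and N. H. Lindner, arXiv:1105.0904 (2011).

[17] E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. **89**, 220403 (2002).

[18] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chaps. II and VII.

[19] Z. Wu, E. Taylor, and E. Zaremba, EPL **110**, 26002 (2015).
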